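\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\RCAw}{\mathrm{RCA}_0^\omega}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\ACAw}{\mathrm{ACA}_0^\omega}
\newcommand{\ATR}{\mathrm{ATR}_0}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathrm{AC}_0}
\newcommand{\QFAC}{\mathrm{QF}\text{-}\mathrm{AC}}
\newcommand{\TL}{(\mathrm{TL})}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qf}{\mathit{qf}}
\newcommand{\res}{{\upharpoonright}}

\title[Ultrafilters and Tukey's lemma]{Ultrafilters, Tukey's lemma and the
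extent of conservation in higher order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreuzer proved that a non-principal ultrafilter is $\Pi^1_2$-conservative
over $\ACAw$. We replace the ultrafilter by Tukey's lemma for sets of any
finite type with decidable equality, which implies the ultrafilter lemma at
every finite type. The resulting system is conservative over $\ACA$ for all
second order sentences. With quantifier-free choice added, it is
$\Pi^1_3$-conservative over $\SAC$ and still admits program extraction in
G\"odel's system $T$.

The bound $\Pi^1_3$ is exact. A single ultrafilter and quantifier-free
countable choice already prove a $\Sigma^1_3$ sentence that fails in an
$\omega$-model of $\SAC$.
\end{abstract}

\maketitle

This paper extends Kreuzer's conservation theorem for ultrafilters and locates
the point at which conservation breaks down.

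Write $(\U)$ for the existence of a non-principal ultrafilter on $\Nat$ and
$(\mu)$ for the existence of Feferman's search functional. Kreuzer
\cite[Theorems 4 and 9]{Kr} proved that $\ACAw+(\mu)+(\U)$ is
$\Pi^1_2$-conservative over $\ACAw$, and that its theorems of the form
$\forall f\,\exists g\,A_\qf(f,g)$ have realizers in G\"odel's system $T$.

We strengthen $(\U)$ to a schema $\TL$, which is Tukey's lemma for sets of
arbitrary finite type with a decidable equality. It implies that every filter
on every finite type extends to an ultrafilter. It also yields a Hamel basis
and a Vitali set. Our results are the following.
\begin{itemize}
\item $\RCAw+(\mu)+\TL$ is conservative over $\ACA$ for all second order
sentences.
\item $\RCAw+(\mu)+\TL+\QFAC$ is $\Pi^1_3$-conservative over $\SAC$. It is
$\Pi^1_2$-conservative over $\ACA$, and Kreuzer's program extraction theorem
holds for it.
\item $\RCAw+(\U)+\QFAC^{0,1}$ is not $\Sigma^1_3$-conservative over $\SAC$,
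even if full induction is added to the latter.
\end{itemize}

The system $\RCAw+(\mu)+\QFAC^{0,1}$ is a common base theory for higher order
reverse mathematics, and Hunter \cite{Hu} showed that it is conservative over
$\SAC$ for all second order sentences. So the third result says that an
ultrafilter has new second order consequences over this base theory, and the
second says that they are of the least possible complexity. An appendix shows
that the decidability assumptions in $\TL$ and in the ultrafilter lemma cannot
be dropped.

\subsubsection*{Comparison to other approaches}
In second order arithmetic with a predicate for one ultrafilter on $\Nat$,
full conservativity over $\ACA$ is known from work of Enayat \cite{En}; see
also Kirby \cite{Ki}. Towsner \cite{To} proved it by forcing for $\ACA$, $\ATR$
and $\Pi^1_1\text{-}\mathrm{CA}_0$. Montalb\'an and Shore \cite{MS} treated
further theories, as well as idempotent and Ramsey ultrafilters. For analysis
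with dependent choice, conservativity goes back to Levin; see \cite{Co}. Our
first result for $(\U)$ alone is essentially a combination of \cite{To} with
Hunter's term models. What it adds is the passage to $\TL$ at all types.

Dzhafarov and Mummert \cite{DM} studied Tukey's lemma for subsets of $\Nat$.
We iterate the greedy construction from that setting, as the papers above do
for ultrafilters. Our type structure and its approximation lemma are modelled
on the Kleene--Kreisel functionals and their density theorem. Conservation
results for $\mu$ with quantifier-free choice originate with Feferman (see
\cite[Section 8]{AF}), and the use of saturation to obtain choice is due to
Barwise and Schlipf \cite{BS}.

The counterexample uses Steel's forcing with tagged trees \cite{St}, together
with a restraint in the style of almost disjoint forcing. To remove a set
parameter we use a theorem of Harrington inside an ill-founded model, as
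Fokina, Friedman and T\"ornquist \cite{FFT} did for another purpose.

\subsection*{Logical system}

The finite types are generated from $0$ by $\sigma\to\tau$, with
$1:=0\to0$ and $2:=1\to0$. Kohlenbach's system $\RCAw$ \cite{Ko} is extensional
arithmetic in these types with $\lambda$-abstraction, the recursor $R_0$,
quantifier-free induction and $\QFAC^{1,0}$. Here $\QFAC^{\sigma,\tau}$ is the
schema
\[
\forall x^\sigma\,\exists y^\tau A_\qf(x,y)\to
\exists Y\,\forall x\,A_\qf(x,Yx),
\]
and $\QFAC$ is the union of these schemata. The axiom $(\mu)$ provides a
functional $\mu$ with $\exists n\,(fn=0)\to f(\mu f)=0$. Under $(\mu)$, every
formula with only number quantifiers is equivalent to a quantifier-free one.
Over $\RCAw$ the axiom $(\U)$ implies $(\mu)$ \cite[Theorem 3]{Kr}.

Sets and relations are always given by characteristic functionals. We
formulate second order arithmetic with function variables and refer to
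\cite{Si} for its subsystems. The classes $\Pi^1_n$ and $\Sigma^1_n$ refer to
that language. A $\Pi^2_1$ sentence has the form $\forall F^2\varphi$, where
$\varphi$ is a second order formula with additional atomic formulas $F(f)=n$.
The letter $\omega$ denotes the standard natural numbers.

\begin{definition}[Tukey's lemma, $\TL$]
The schema $\TL$ asserts the following for each type $\rho$. Let $\sim$ be an
equivalence relation on type $\rho$, given by a functional of type
$\rho\to\rho\to0$. Let $P$ be a property of finite sequences of type $\rho$
objects, given by a functional of type $(0\to\rho)\to0\to0$. Suppose that $P$
holds of the empty sequence and is invariant under replacing terms by
equivalent terms. Then there is a set $M$ such that
\begin{enumerate}
\item every finite sequence from $M$ has the property $P$, and
\item for every $a\notin M$, some finite sequence whose terms are in $M$ or
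equivalent to $a$ does not have the property $P$.
\end{enumerate}
\end{definition}

Under $(\mu)$ we may take for $\sim$ equality of functions or of real numbers.
The evident choices of $P$ then give a Hamel basis and a Vitali set.

A \emph{filter} on type $\sigma$ is a set $\F$ of sets of type $\sigma$
objects that contains the full set, omits $\emptyset$, and satisfies
$X\cap Y\in\F\leftrightarrow X\in\F\land Y\in\F$. As in \cite{Kr}, membership
in $\F$ must not depend on the choice of characteristic functional.

\begin{lemma}[ultrafilter lemma]
For each $\sigma$, the system $\RCAw+(\mu)+\TL$ proves that every filter on
type $\sigma$ extends to an ultrafilter. In particular it proves $(\U)$.
\end{lemma}
\begin{proof}
Call a set null if its complement is in the given filter $\F$. Finite unions
of null sets are null, by quantifier-free induction. Let $X\sim Y$ mean that
$X\mathbin{\triangle}Y$ is null, and let $P$ say that the intersection of a
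finite sequence is not null. Take $M$ from $\TL$.

If $X\notin M$, then some finite intersection of members of $M$ meets $X$ in a
null set. This cannot happen for both $X$ and $\overline X$, so one of the two
is in $M$. Since finite intersections from $M$ are not null, $M$ is an
ultrafilter extending $\F$. For $(\U)$ take the filter of cofinite sets, which
is definable from $\mu$.
\end{proof}

\begin{theorem}[Conservation]\label{thm:cons}
The system $\RCAw+(\mu)+\TL$ is conservative over $\ACA$ for all second order
sentences, and over $\RCAw+(\mu)$ for all $\Pi^2_1$ sentences.
\end{theorem}

\begin{theorem}[Choice and program extraction]\label{thm:choice}
Let $\mathrm S$ be the system $\RCAw+(\mu)+\TL+\QFAC$.
\begin{enumerate}
\item $\mathrm S$ is $\Pi^1_3$-conservative over $\SAC$.
\item $\mathrm S$ is $\Pi^1_2$-conservative over $\ACA$, and hence conservative
over $\mathrm{PA}$.
\item Let $A_\qf$ be a quantifier-free formula of $\RCAw$ with only $f^1,g^1$
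free. From a proof of $\forall f\,\exists g\,A_\qf(f,g)$ in $\mathrm S$ one can
compute a closed term $t$ of $T$ such that $\forall f\,A_\qf(f,tf)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
There is a $\Sigma^1_3$ sentence that is provable in
$\RCAw+(\U)+\QFAC^{0,1}$ and false in some $\omega$-model of $\SAC$.
\end{theorem}

The argument has four steps.
\begin{enumerate}
\item Over a model of $\ACA$ we take all functionals that preserve the
sequences of the model. If the model is suitably layered, every type can be
approximated by countably many such sequences.
\item We build maximal sets one layer at a time. This proves
Theorem~\ref{thm:cons}, and a saturated model then gives
Theorem~\ref{thm:choice}.
\item From an ultrafilter and countable choice we derive a principle that
selects linear orders with a common increasing sequence.
\item We force a model of $\SAC$ in which an instance of this principle fails.
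\end{enumerate}

\subsection*{Sequential functionals}

Let $(N,R)$ be a model of $\ACA$, where $R$ is a set of functions from $N$ to
$N$. For each type $\sigma$ we define a domain $D_\sigma$ and a set
$S_\sigma\subseteq D_\sigma^N$ of \emph{internal sequences}. Put $D_0:=N$,
$S_0:=R$ and
\begin{align*}
D_{\sigma\to\tau}&:=\{F\colon D_\sigma\to D_\tau\mid
 (Fx_n)_n\in S_\tau\text{ for all }x\in S_\sigma\},\\
S_{\sigma\to\tau}&:=\{(F_n)_n\in D_{\sigma\to\tau}^N\mid
 (F_{r(n)}x_n)_n\in S_\tau\text{ for all }r\in R,\ x\in S_\sigma\}.
\end{align*}
By induction on types, constant sequences are internal, and $(x_{r(n)})_n$ is
internal whenever $x$ is internal and $r\in R$. Hence
$D_{0\to\sigma}=S_\sigma$. In particular $D_1=R$, and $S_1$ consists of the
sequences coded by members of $R$.

Unfolding the definition gives the following criterion, by induction on $m$.
If $\sigma=\sigma_1\to\dots\to\sigma_m\to0$, then a family of maps
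$F_n\colon D_{\sigma_1}\times\dots\times D_{\sigma_m}\to N$ belongs to
$S_\sigma$ if and only if
\begin{equation}\label{eq:crit}
\lambda n.F_{r(n)}(x^1_n,\dots,x^m_n)\in R
\quad\text{for all $r\in R$ and $x^i\in S_{\sigma_i}$.}
\end{equation}

\begin{lemma}
The structure $\mathfrak D=(D_\sigma)_\sigma$ is a model of $\RCAw+(\mu)$ with
second order part $(N,R)$.
\end{lemma}
\begin{proof}
Successor, $R_0$ and the least-zero functional $\mu$ satisfy \eqref{eq:crit}
as constant families, because $R$ is closed under primitive recursion and
arithmetical definitions.

We show by induction on a term $t[\bar x]$ that $(t[\bar x_n])_n$ is internal
whenever the sequences $\bar x$ are. Variables, constants and application are
immediate. For $\lambda y.t[\bar x,y]$, the induction hypothesis says that
$(t[\bar x_{r(n)},y_n])_n$ is internal for all $r\in R$ and internal $y$.
Constant $r$ shows that each $\lambda y.t[\bar x_n,y]$ is in its domain, and
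arbitrary $r$ shows that they form an internal sequence.

Thus all terms denote. Extensionality holds since the objects are functions.
A quantifier-free formula with parameters defines a set of the model, which
gives induction. Finally $\QFAC^{1,0}$ follows from $(\mu)$.
\end{proof}

Call $(N,R)$ \emph{layered} if $N$ is nonstandard and there are $z^k\in S_1$,
for $k\in\omega$, with ranges $R_0\subseteq R_1\subseteq\cdots$, such that the
range of each member of $S_1$ is contained in some $R_k$. A countable model
with nonstandard $N$ is layered: enumerate $S_1$, and let $z^k$ interleave its
first $k+1$ members.

\begin{lemma}[approximation]\label{lem:approx}
Let $(N,R)$ be layered. For each type $\sigma$ there are
$c_k\in D_{\sigma\to0}$ and $d_k\in D_{0\to\sigma}$, for $k\in\omega$, such
that the following sequence $(\pi_k)_{k\in N}$ is internal:
\[
\pi_k:=d_k\circ c_k\ \text{ for $k\in\omega$},\qquad
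\pi_k:=\mathrm{id}\ \text{ for $k\in N\setminus\omega$}.
\]
\end{lemma}

We use this through overspill. Consider a statement about $\pi_k$, possibly at
several types, with parameters from $\mathfrak D$ and only number quantifiers.
If it holds of the identity, then the $k$ for which it fails form a set of the
model that is contained in $\omega$. Such a set is finite.

\begin{proof}
For $\sigma=0$ let $c_k$ and $d_k$ be the identity. Let
$\sigma=\sigma_1\to\dots\to\sigma_m\to0$, and assume the lemma for the
$\sigma_i$. For $X\in D_\sigma$ and $j\in\omega$ put
\[
u_j(X):=\lambda\langle i_1,\dots,i_m\rangle.X(d_ji_1,\dots,d_ji_m)\in R .
\]
For $j\le k$ and $l\in N$ let
\[
d_k\langle j,l\rangle:=\lambda\bar y.\,z^k_l\langle c_jy_1,\dots,c_jy_m\rangle,
\]
and let $d_k$ return the zero functional on all other arguments. Let
$c_kX:=\langle j,l\rangle$, where $j\le k$ is greatest with $u_j(X)\in R_k$ and
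$l$ is least with $z^k_l=u_j(X)$. If there is no such $j$, put
$c_kX:=\langle k+1,0\rangle$. For each standard $k$ these maps are defined by
terms with finitely many parameters, so they belong to $\mathfrak D$. When $j$
exists we have
\begin{equation}\label{eq:pi}
(\pi_kX)(\bar y)=X(\pi_jy_1,\dots,\pi_jy_m).
\end{equation}

To check \eqref{eq:crit}, fix $r\in R$ and internal sequences
$X,y^1,\dots,y^m$. By overspill there is $J\in\omega$ such that
\[
X_n(\pi_jy^1_n,\dots,\pi_jy^m_n)=X_n(\bar y_n)
\quad\text{for all $n$ and all $j\ge J$.}
\]
The sequence $(u_J(X_n))_n$ is internal, so its range lies in $R_K$ for some
standard $K\ge J$. By \eqref{eq:pi},
$(\pi_kX_n)(\bar y_n)=X_n(\bar y_n)$ for all $n$ and all standard $k\ge K$.
For nonstandard $k$ this equation is trivial. So
$\lambda n.(\pi_{r(n)}X_n)(\bar y_n)$ is obtained from members of $R$ by
distinguishing the cases $r(n)=0,\dots,r(n)=K-1$ and $r(n)\ge K$. It therefore
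belongs to $R$.
\end{proof}

\subsection*{Maximal sets}

\begin{proposition}\label{pro:TL}
If $(N,R)$ is layered, then $\mathfrak D$ satisfies $\TL$.
\end{proposition}
\begin{proof}
Let $\sim$ and $P$ be given on type $\rho$, and take $c_k,d_k$ for this type.
Put $e_0:=d_0$, $e_{k+1}(2i):=e_k(i)$ and $e_{k+1}(2i+1):=d_{k+1}(i)$. If
$x\in S_\rho$, overspill gives a standard $k$ with $x_n\sim\pi_kx_n$ for all
$n$. Hence there are $k\in\omega$ and $r\in R$ such that
\begin{equation}\label{eq:sep}
x_n\sim e_k(r(n))\quad\text{for all $n\in N$.}
\end{equation}

Call a set $I\subseteq N$ of the model \emph{$k$-good} if $e_k\circ s$ has the
property $P$ for every finite sequence $s$ from $I$. Here and in the rest of
the proof, finite means finite in the sense of $N$. Every $k$-good set $I$
extends to a maximal one. Indeed, the finite sets $E$ for which $I\cup E$ is
$k$-good form a set by arithmetical comprehension. So primitive recursion can
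run through $i\in N$ and add $i$ whenever goodness is preserved.

By external recursion choose a maximal $0$-good set $I_0$, and maximal
$(k+1)$-good sets $I_{k+1}\supseteq\{2i\mid i\in I_k\}$. The images $e_k[I_k]$
increase with $k$. Let $M$ be the set of objects that are equivalent to a
member of one of these images. We claim that
\begin{equation}\label{eq:coh}
a\sim e_k(i)\quad\text{implies}\quad(a\in M\leftrightarrow i\in I_k).
\end{equation}
Suppose that $i\notin I_k$. By maximality, a finite sequence from
$e_k[I_k]\cup\{e_k(i)\}$ violates $P$. If $a$ were equivalent to a member of
$e_l[I_l]$, where we may assume $l\ge k$, then we could substitute that member
for $e_k(i)$. This would contradict the $l$-goodness of $I_l$. The other
direction of \eqref{eq:coh} holds by definition.

For $x,k,r$ as in \eqref{eq:sep} we now have
$x_n\in M\leftrightarrow r(n)\in I_k$. So the characteristic function of $M$
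is in $D_{\rho\to0}$. It also follows that a finite sequence from $M$ is
termwise equivalent to one from some $e_k[I_k]$, and thus has the property
$P$. Finally, any $a\notin M$ is equivalent to some $e_k(i)$ with
$i\notin I_k$, and the maximality of $I_k$ provides the required violation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
A sentence unprovable in $\ACA$ fails in a countable model with nonstandard
$N$. By Proposition~\ref{pro:TL} this model is the second order part of a model
of $\RCAw+(\mu)+\TL$.

For the second claim take a countable nonstandard model of $\RCAw+(\mu)$ with
a counterexample $F^2$ to a given $\Pi^2_1$ sentence, and form $\mathfrak D$
over its second order part. Since $F$ sends coded sequences to members of $R$,
it belongs to $D_2$. It is still a counterexample there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
For (1), suppose that a $\Pi^1_3$ sentence fails in a model $(N,R)$ of $\SAC$.
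So $\forall y\,\exists w\,\theta(a,y,w)$ holds there for some $a\in R$, where
$\theta$ is arithmetical.

Add binary function symbols $z^0,z^1,\dots$ to the language of first order
arithmetic. List its formulas $\psi_k(u,v,p)$, with repetitions, so that
$\psi_k$ mentions only symbols $z^j$ with $j<k$. Recursively interpret $z^k$ by
a member of $S_1$, with $z^0_0=a$, whose range $R_k$ contains
\begin{itemize}
\item every function whose graph is defined by $\psi_k$ for some value of $p$,
\item if $k>0$, every $y\in R_{k-1}$, together with some $w$ such that
$\theta(a,y,w)$.
\end{itemize}
The witnesses $w$ are obtained from $\SAC$, and the rest from arithmetical
comprehension.

Take an $\aleph_1$-saturated elementary extension of $(N,+,\cdot,z^0,z^1,\dots)$
with universe $N^*$. Let $R^*$ consist of the functions definable in it with
parameters. Induction transfers, so $(N^*,R^*)\models\ACA$. The terms of a
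definable sequence of functions are all defined by one $\psi_k$, so they lie in
the range $R_k^*$ of $z^k$. Hence this model is layered. By elementarity it
satisfies $\forall y\,\exists w\,\theta(z^0_0,y,w)$.

The structure $\mathfrak D$ over $(N^*,R^*)$ satisfies $\TL$, and it remains to
check $\QFAC$. Suppose that $\forall x^\sigma\exists y^\tau\,Fxy=0$. By
Lemma~\ref{lem:approx} and overspill, for each $x$ there are $k\in\omega$ and
$i\in N^*$ with $Fx(d_ki)=0$. Put $Yx:=d_ki$ for the lexicographically least
such pair. Given $x\in S_\sigma$, the definable sets
\[
\{n\mid\exists j\le k\ \exists i\ Fx_n(d_ji)=0\}\qquad(k\in\omega)
\]
increase and cover $N^*$. By saturation one of them equals $N^*$. For this
$k$, the sequence $(Yx_n)_n$ is defined by a term in $\mu,F,x,d_0,\dots,d_k$,
so it is internal. Thus $Y\in D_{\sigma\to\tau}$, which proves (1).

If $w$ does not occur in $\theta$, then no choice is needed in $(N,R)$. This
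proves (2).

For (3), normalization of terms shows that $A_\qf$ is equivalent over $\RCAw$
to an arithmetical formula; see \cite{AF,Ko}. By (2), the sentence
$\forall f\,\exists g\,A_\qf(f,g)$ has a proof in $\ACAw$. We can find one by
search and apply \cite[Theorem 4]{Kr} to it.
\end{proof}

This procedure gives no bound on the time needed to find the term.

\subsection*{Common increasing sequences}

For an arithmetical formula $\psi(n,L,w)$ without further parameters, let
$(\mathrm{Inc}_\psi)$ be the following sentence.
\begin{quote}
Suppose that for every $n$ there are a well-order $L$ of $\Nat$ and a $w$ with
$\psi(n,L,w)$. Then there are linear orders $L_n$ of $\Nat$, functions $w_n$
and numbers $x_0<x_1<\cdots$ such that $\psi(n,L_n,w_n)$ for all $n$, and
$x_j<_{L_n}x_k$ whenever $n\le j<k$.
\end{quote}
The negation of the hypothesis is $\Sigma^1_3$ and the conclusion is
$\Sigma^1_1$. So the sentence is $\Sigma^1_3$.

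\begin{proposition}\label{pro:inc}
$\RCAw+(\U)+\QFAC^{0,1}$ proves $(\mathrm{Inc}_\psi)$.
\end{proposition}
\begin{proof}
For a linear order $L$ put $V_L:=\{x\mid\{y\mid x<_Ly\}\in\U\}$. If $L$ is a
well-order, then $V_L\in\U$. Otherwise the complement of $V_L$ is in $\U$. All
its other members lie above its $L$-least member $x$, so $x\in V_L$, a
contradiction.

The condition that $L$ is a linear order with $\psi(n,L,w)$ and $V_L\in\U$ is
quantifier-free in $\mu$ and $\U$. So $\QFAC^{0,1}$ yields a sequence of pairs
$L_n,w_n$ satisfying it. Define $x_k$ recursively as the least number that
exceeds its predecessors, lies in $V_{L_n}$ for all $n\le k$, and is
$L_n$-above $x_j$ whenever $n\le j<k$. These requirements describe a finite
intersection of members of $\U$, so $x_k$ exists.
\end{proof}

We shall build a model in which $\psi$ accepts some well-orders and many
imitations of them. The imitations serve as witnesses for $\Sigma^1_1$ choice.
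However, a sequence in the model contains only finitely many of the
well-orders, and infinitely many imitations from one sequence never have a
common increasing sequence.

\subsection*{Tagged trees}

Fix a recursive well-order $\Lambda$ of the form $\omega\cdot\Lambda_1$, with
$\Lambda_1$ recursive and nonempty.

\begin{definition}[scheme]
A \emph{scheme} is a triple $\Sc=(A,A^+,\K)$. Here $A$ is a countable set of
\emph{atoms}, $A^+\subseteq A$, and $\K$ is a nonempty family of finite subsets
of $A$ that is closed under subsets and satisfies
$E\in\K\leftrightarrow E\cap A^+\in\K$. The scheme is \emph{compact} if no
infinite subset of $A$ has all its finite subsets in $\K$.

An \emph{embedding} of $\Sc$ into $\Sc'=(A',A'^+,\K')$ is an injection
$e\colon A\to A'$ such that $e[A^+]\subseteq A'^+$ and
$E\in\K\leftrightarrow e[E]\in\K'$.
\end{definition}

\begin{definition}[the forcing $\PP(\Sc)$]
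A condition $p$ consists of the following data.
\begin{itemize}
\item A nonempty finite tree $W_p\subseteq\omega^{<\omega}$ with tags
$h_p\colon W_p\to\omega\cdot\Lambda\cup\{\infty\}$ that strictly decrease along
branches. By convention $\infty$ exceeds every ordinal and also itself.
\item A number $\ell_p\ge2$ and a finite set $A_p\subseteq A$.
\item Nodes $f_i^p$ for $i\in A_p$, and $g_i^p$ for $i\in A_p\cap A^+$, all in
$W_p$ and of length $\ell_p$. The numbers $f_i^p(0)$ are distinct,
$g_i^p(0)=f_i^p(0)$, each $f_i^p(1)$ is even and each $g_i^p(1)$ is odd.
\end{itemize}
The root and the initial segments of the $f_i^p$ and $g_i^p$ are
\emph{marked}. Marked nodes must have the tag $\infty$. An atom
$i\in A_p\cap A^+$ is \emph{idle at} $m<\ell_p$ if the first component
$(f_i^p(m))_0$ codes $g_i^p\res m$. Otherwise it is \emph{active at} $m$.

We put $q\le p$ if $q$ extends all the data of $p$ and
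\begin{enumerate}
\item[(a)] every node of $W_p$ that is marked in $q$ is marked in $p$,
\item[(b)] for $\ell_p\le m<\ell_q$, the set of atoms in $A_p\cap A^+$ that are
active at $m$ in $q$ belongs to $\K$.
\end{enumerate}
\end{definition}

The relation $\le$ is transitive because $\K$ is closed under subsets. By (a),
a new atom $i$ has $\langle f_i^q(0)\rangle\notin W_p$.

Any condition can be lengthened. Extend each $g_i$ through new nodes tagged
$\infty$, and then do the same for each $f_i$, keeping the atoms in $A^+$ idle.
This is possible because the second component of $f_i(m)$ can be chosen large.
Any atom can be added to a condition, using new nodes. So a generic descending
sequence of conditions yields
\[
G=\bigl(W,\ (f_i)_{i\in A},\ (g_i)_{i\in A^+}\bigr),
\]
where the $f_i$ and $g_i$ are infinite paths through the tree $W$. We call them
the \emph{listed paths} of $G$. The tags are not part of $G$.

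We understand forcing in terms of Baire category. The condition $p$ forces a
Borel property of $G$ if the property holds for comeager many descending
sequences beginning with $p$. A sequence is generic if it lies in the countably
many comeager sets needed below. Each of the properties we consider, if true of
a generic sequence, is then forced by one of its terms. The Borel properties
are generated by the \emph{basic events} $\sigma\in W$, $\sigma\subset f_i$ and
$\sigma\subset g_i$. A condition forces the negation of a basic event if and
only if the event appears in none of its extensions.

For an embedding $e\colon\Sc\to\Sc'$ and $p\in\PP(\Sc')$, define
$e^*p\in\PP(\Sc)$ as follows. It has the same tagged tree and length as $p$,
the atoms $e^{-1}[A_p]$, the paths $f^p_{e(i)}$, and the paths $g^p_{e(i)}$ for
$i\in A^+$. Define $e^*G$ in the same way.

\begin{lemma}[projection]\label{lem:proj}
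The map $e^*$ preserves $\le$. For each $r\le e^*p$ there is $q\le p$ with
$e^*q\le r$. Consequently, $p$ forces a Borel property of $e^*G$ if and only if
$e^*p$ forces that property in $\PP(\Sc)$.
\end{lemma}
\begin{proof}
The first entry of a nonempty marked node determines its atom, and the second
entry, if present, determines its path. So (a) is preserved by $e^*$. Clause
(b) is preserved because $e$ is an embedding.

Let $r\le e^*p$. Give $q$ the length $\ell_r$ and the atoms $A_p\cup e[A_r]$.
Start with the tagged tree of $r$, and use the paths of $r$ wherever it
provides them. The atoms that are new in $r$ have first nodes outside $W_p$, so
the first entries remain distinct.

The remaining paths are supplied through nodes outside $W_r$, tagged $\infty$.
First build each missing $g_j$, by extending $g_j^p$ if $j\in A_p$ and starting
from $\langle f_j(0)\rangle$ otherwise. Then extend $f_j^p$ for
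$j\in A_p\setminus e[A]$, keeping $j$ idle if $j\in A'^+$.

Clause (a) for $q\le p$ follows from (a) for $r\le e^*p$. At a new position
$m$, the active atoms of $A_p\cap A'^+$ form a set $e[E]$. Here $E\cap A^+$
consists of atoms of $e^*p$ that are active at $m$ in $r$. So $E\in\K$ and
$e[E]\in\K'$, which is (b). Clearly $e^*q\le r$.

The last assertion follows by induction on Borel properties. The two facts
just proved handle negated basic events and complements, and countable
intersections are immediate.
\end{proof}

The next lemma is Steel's retagging argument, which we check for our
conditions. For $\gamma<\Lambda$ write $p\approx_\gamma q$ if $p$ and $q$
differ only in their tags and
$\min(h_p(\sigma),\omega\gamma)=\min(h_q(\sigma),\omega\gamma)$ for all nodes
$\sigma$.

\begin{lemma}[retagging]\label{lem:retag}
For every property of $G$ of Borel rank less than $\Lambda$ there is
$\gamma<\Lambda$ such that, whenever $p\approx_\gamma q$, the condition $p$
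forces the property if and only if $q$ does.
\end{lemma}
\begin{proof}
Let $\delta<\gamma$, $p\approx_\gamma q$ and $p'\le p$. We first find $q'\le q$
with $q'\approx_\delta p'$. Consider the subtree of $W_{p'}$ on which
$h_{p'}\ge\omega\delta$, and let $k(\sigma)$ be the rank of $\sigma$ in this
finite tree. Then $h_{p'}(\sigma)\ge\omega\delta+k(\sigma)$ on this subtree.

Change the tags of $p'$ as follows. On $W_p$ use $h_q$. New marked nodes keep
the tag $\infty$, and new nodes with tags below $\omega\delta$ keep their tags.
Every other new node $\sigma$ receives $\omega\delta+k(\sigma)$.

The new tags decrease along edges between new nodes. Suppose that a new node
$\sigma$ has its parent $\tau$ in $W_p$. If $\sigma$ is marked, then $\tau$ is
marked in $p$ by (a), so $h_q(\tau)=\infty$. If $\sigma$ is unmarked, then its
new tag is less than $\omega\gamma$ and at most $h_{p'}(\sigma)$. It is
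therefore less than $\min(h_p(\tau),\omega\gamma)\le h_q(\tau)$. By (a), all
marked nodes still have the tag $\infty$. Since (a) and (b) do not mention
tags, this gives the required $q'$.

Call a property $\gamma$-robust if it satisfies the conclusion of the lemma
with $\gamma$. By the above, negated basic events are $1$-robust, and the
negation of a $\gamma$-robust property is $(\gamma+1)$-robust. Countable
intersections of $\gamma$-robust properties are $\gamma$-robust. Inductively,
$\boldsymbol\Pi^0_\xi$ properties are $(3+\xi)$-robust for $\xi<\Lambda$.
\end{proof}

\subsection*{A model of $\Sigma^1_1$ choice}

We combine disjoint schemes in two ways. In both, the set of atoms is the union
of the given sets of atoms. In the \emph{join}, $A^+$ is the union of the given
sets $A^+$, and a finite set is in $\K$ if its trace on each summand is in the
family of that summand. In the \emph{exclusive sum}, $A^+=A$, and $\K$ is the
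union of the given families. Each summand embeds into either construction.
Finite joins and arbitrary exclusive sums of compact schemes are compact.

Let $B_0$ have one atom, with $A^+=\emptyset$. For $0<\alpha<\Lambda$ let
$B_\alpha$ be the exclusive sum of infinitely many copies of each finite join
of schemes $B_\beta$ with $\beta<\alpha$. All $B_\alpha$ are compact.

Let $\Sc$ be the join of infinitely many copies of each $B_\alpha$. These
copies are the \emph{blocks}, and a copy of $B_\alpha$ has \emph{level}
$\alpha$. A \emph{support} is a finite set of blocks. We identify it with the
join of these blocks, a compact subscheme of $\Sc$. Write $p\res s$ and
$G\res s$ for the projections to a subscheme $s$.

An atom can be coded by the finite list of summands that leads down to it.
With this coding, $\Sc$ and $\PP(\Sc)$ are recursive. Let $\Phi_d$ be the
$d$-th Turing functional. The relation
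\[
p\text{ forces }\Phi_d\bigl((b\oplus G)^{(\alpha)}\bigr)(n)=v
\]
is $\Delta^1_1$ in the real $b$ and in $p,d,n,v$ and $\alpha<\Lambda$, since
category quantifiers preserve $\Delta^1_1$ \cite{Ke}. Hence there is a
recursive ordinal $\Lambda'$ such that, for every $b$, this relation is
recursive in $b^{(\Lambda')}$. We apply the following theorem to $\Lambda'$.

\begin{theorem}[Harrington; see {\cite[Section 2]{FFT}} and \cite{Ge}]
\label{thm:har}
For every recursive ordinal $\Lambda'$ there are reals $a_j$ and a recursive
sequence of $\Pi^0_1$ formulas $\varphi_j$, for $j\in\omega$, such that $a_j$
is the only solution of $\varphi_j$, and $a_j$ is not recursive in the
$\Lambda'$-th jump of $b_j:=\bigoplus_{i\ne j}a_i$.
\end{theorem}

Now take $G$ generic for $\PP(\Sc)$, and identify $W$ with its characteristic
function. Put
\[
H:=\bigoplus_m a_{2m+W(m)},\qquad X_s:=H\oplus(G\res s).
\]
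Note that $H$ is a continuous function of $W$. Let $M_\alpha$ be the set of
reals that are recursive in $X_s^{(\alpha)}$ for some support $s$ whose blocks
have level at most $\alpha$. The sets $M_\alpha$ increase with $\alpha$ and are
closed under joins and Turing reducibility. The jump of a member of $M_\alpha$
is in $M_{\alpha+1}$.

\begin{lemma}[definability]\label{lem:def}
If $W'\in2^\omega$, $H'\in M_\alpha$ and
$\forall m\,\varphi_{2m+W'(m)}(H'_m)$, then $W'=W$.
\end{lemma}
\begin{proof}
Otherwise $a_j\in M_\alpha$ for some $j=2m+1-W(m)$. Every $X_s$ is recursive in
$b_j\oplus G$. So $a_j=\Phi_d((b_j\oplus G)^{(\alpha)})$ for some $d$, and some
condition $p$ forces this equation. Then $a_j(n)$ is the unique $v$ that $p$
forces to be the value at $n$. Thus $a_j$ is recursive in $b_j^{(\Lambda')}$,
a contradiction.
\end{proof}

\begin{lemma}[paths]\label{lem:paths}
Every infinite path through $W$ that is recursive in $X_s^{(\alpha)}$ is a
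listed path of $G\res s$.
\end{lemma}
\begin{proof}
Suppose that $\Phi_d(X_s^{(\alpha)})$ is another path. At most two listed paths
share its first entry, so it has a nonempty initial segment $\sigma$ that lies
on no listed path of $G\res s$. By Lemma~\ref{lem:proj} there is $p\in\PP(s)$,
in which $\sigma$ is an unmarked node, that forces
\[
\Phi_d(X_s^{(\alpha)})\text{ is an infinite path through $W$ extending }\sigma .
\]
This property has Borel rank less than $\alpha+\omega\le\Lambda$. Take $\gamma$
for it from Lemma~\ref{lem:retag}.

No node extending $\sigma$ is marked. For each $\tau\supseteq\sigma$ with
$h_p(\tau)\ge\omega\gamma$, replace its tag by $\omega\gamma$ plus the rank of
$\tau$ in the finite tree of nodes with tags at least $\omega\gamma$. The
result is a condition $q\approx_\gamma p$, so it forces the same property. But
$q$ gives $\sigma$ an ordinal tag, and the tags along the path would form an
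infinite descending sequence of ordinals.
\end{proof}

\begin{lemma}[choice]\label{lem:ac}
Let $\theta$ be arithmetical and $z\in M_\alpha$. If
$\forall n\,\exists y\in M_\alpha\,\theta(n,y,z)$, then for some $k\in\omega$
the set $M_{\alpha+k}$ contains a sequence $(y_n)_n$ with
$\forall n\,\theta(n,y_n,z)$.
\end{lemma}
\begin{proof}
Let $\Sc_\alpha$ be the join of all blocks of level at most $\alpha$. Regard
$z$ as a fixed Borel function of $G\res s$, for a support
$s\subseteq\Sc_\alpha$. The hypothesis is a Borel property of
$G\res\Sc_\alpha$. So there is $p$ in the generic sequence such that
$p\res\Sc_\alpha$ forces it. Enlarge $s$ so that it contains all atoms of
$p\res\Sc_\alpha$.

Fix a block $B$ of level $\alpha+1$. We claim that $p$ forces, for each $n$,
\begin{equation}\label{eq:wit}
\exists y\le_T X_{s\cup\{B\}}^{(\alpha)}\ \theta(n,y,z).
\end{equation}
Let $q\le p$. Viewed as a condition of $\PP(\Sc_\alpha)$, the projection
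$q\res s$ extends $p\res\Sc_\alpha$. Hence there are $r\le q\res s$ in
$\PP(\Sc_\alpha)$ and a support $t\subseteq\Sc_\alpha$ disjoint from $s$ such
that $r$ forces
\[
\exists y\le_T X_{s\cup t}^{(\alpha)}\ \theta(n,y,z).
\]
Enlarging $t$, we may assume that it is nonempty and that $r\in\PP(s\cup t)$.
By Lemma~\ref{lem:proj}, $r$ forces the same statement in $\PP(s\cup t)$.

Infinitely many summands of $B$ are copies of $t$. Choose one that contains no
atom of $q$. Let $e\colon s\cup t\to\Sc$ be the identity on $s$ and map $t$
onto this summand. Then $e$ is an embedding and $e^*q=q\res s$. By
Lemma~\ref{lem:proj} there is $q'\le q$ with $e^*q'\le r$. So $q'$ forces that
a witness is recursive in $(H\oplus e^*G)^{(\alpha)}$. Passing from $G$ to
$e^*G$ changes neither $H$ nor $z$, and $H\oplus e^*G$ is recursive in
$X_{s\cup\{B\}}$. Thus $q'$ forces \eqref{eq:wit}, and the claim follows.

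For each $n$ take the witness in \eqref{eq:wit} with the least index. The
resulting sequence is arithmetical in $X_{s\cup\{B\}}^{(\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Fix a finite fragment of $\mathrm{ZFC}$ that suffices for the preceding
construction. Consider the indices of recursive linear orders that some
countable $\omega$-model of this fragment regards as well-orders. They form a
$\Sigma^1_1$ set that contains the indices of all recursive well-orders. The
latter set is not $\Sigma^1_1$. So some such model $\mathfrak N$ regards an
ill-founded recursive order $\Lambda_1$ as a well-order.

Carry out the construction inside $\mathfrak N$ with
$\Lambda=\omega\cdot\Lambda_1$. Let $\Lambda_0$ be the true well-founded part
of $\Lambda$. It is nonempty and closed under successor, and its complement is
nonempty and has no least element. Put
\[
M:=\bigcup_{\alpha\in\Lambda_0}M_\alpha .
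\]
This is an $\omega$-model of $\ACA$. Arithmetical statements are absolute
between $M$ and $\mathfrak N$.

\emph{The model $M$ satisfies $\SAC$.} Suppose that $z\in M$ and
$\forall n\,\exists y\in M\,\theta(n,y,z)$, with $\theta$ arithmetical. The set
of those $\alpha\in\Lambda$ for which $z\in M_\alpha$ and
$\forall n\,\exists y\in M_\alpha\,\theta(n,y,z)$ belongs to $\mathfrak N$, so
it has a least element. It contains $\Lambda\setminus\Lambda_0$, so this least
element is in $\Lambda_0$. Now apply Lemma~\ref{lem:ac}.

\emph{The formula $\psi$.} For a path $f$ through a tree $W'$, let $Q_f$ be the
subtree
\[
\{\langle\rangle,\langle f(0)\rangle\}\cup
\{\sigma\in W'\mid|\sigma|\ge2,\ \sigma(0)=f(0),\ \sigma(1)\text{ odd}\}.
\]
Let $\nu_f(m)$ be the sequence coded by $(f(m))_0$ if that sequence is in
$Q_f$, and $\langle\rangle$ otherwise. Define a linear order $L_f$ on $\Nat$ by
comparing the values of $\nu_f$ in the Kleene--Brouwer order, and breaking ties
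by the usual order. In the Kleene--Brouwer order proper extensions are smaller.
So for $W'=W$ and $i\in A^+$ we have:
\begin{equation}\label{eq:idle}
\text{if $i$ is idle at $m$ and at $m'>m$, then }m'<_{L_{f_i}}m .
\end{equation}

Let $\psi(n,L,w)$ say that $w$ codes a triple $(W',H',f)$ such that
\begin{itemize}
\item $W'$ is a tree and $\forall m\,\varphi_{2m+W'(m)}(H'_m)$,
\item $f$ is a path through $W'$ with $f(0)\ge n$ and $f(1)$ even,
\item $L=L_f$.
\end{itemize}
Since $\mathfrak N$ is an $\omega$-model, the sequence $(\varphi_j)_j$ has a
standard index. So $\psi$ is an arithmetical formula without parameters. By
Lemma~\ref{lem:def}, every solution in $M$ has $W'=W$.

\emph{The hypothesis of $(\mathrm{Inc}_\psi)$ holds in $M$.} There are
infinitely many blocks of level $0$, and the numbers $f_i(0)$ are distinct. So
for each $n$ we can choose the atom $i$ of such a block with $f_i(0)\ge n$.
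Then $(W,H,f_i)\in M$ witnesses $\psi$ for $L_{f_i}$.

A descending sequence for $L_{f_i}$ in $M$ would give a Kleene--Brouwer
descending sequence in $Q_{f_i}$, and hence, by $\ACA$, a path through
$Q_{f_i}$ in $M$. By Lemma~\ref{lem:paths} this would be a listed path with
first entry $f_i(0)$ and odd second entry. There is no such path, because
$i\notin A^+$. So $L_{f_i}$ is a well-order in $M$.

\emph{The conclusion of $(\mathrm{Inc}_\psi)$ fails in $M$.} Suppose that
$(L_n)_n$, $(w_n)_n$ and $(x_k)_k$ witness it. They are recursive in a single
$X_s^{(\alpha)}$. By Lemma~\ref{lem:paths}, the path in $w_n$ is $f_{i_n}$ for
an atom $i_n$ of $s$. Since $f_{i_n}(0)\ge n$, infinitely many distinct atoms
occur. As $s$ is compact, some finite set $E$ of these atoms is not in $\K$,
and we may assume $E\subseteq A^+$.

Take a condition $p$ in the generic sequence with $E\subseteq A_p$. By clause
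(b), at every $m\ge\ell_p$ some member of $E$ is idle. Hence one atom
$i_n\in E$ is idle at infinitely many of the $x_k$. Choose $n\le j<k$ such that
it is idle at both $x_j$ and $x_k$. Then $x_k<_{L_n}x_j$ by \eqref{eq:idle}, a
contradiction.

Thus $(\mathrm{Inc}_\psi)$ is false in $M$, and it is provable in
$\RCAw+(\U)+\QFAC^{0,1}$ by Proposition~\ref{pro:inc}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:har} is used only to make $W$ definable. If we omit $H$ and
treat $W$ as a universally quantified parameter, the same proof gives a
$\Pi^1_4$ counterexample to conservation.
\end{remark}

\appendix
\section{The decidability assumptions}

Our filters are given by their characteristic functionals, and the equivalence
relation in $\TL$ is given by a functional as well. Without these assumptions
the principles are no longer conservative over $\mathrm{PA}$.

\begin{proposition}\label{pro:app}
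The following implications hold over $\RCAw+(\mu)$.
\begin{enumerate}
\item Suppose that every family of subsets of $\Nat$, indexed by type $1$,
whose finite subfamilies have infinite intersection is contained in an
ultrafilter. Then $\ATR$ holds.
\item Suppose that $\QFAC^{1,1}$ holds, and that $\TL$ holds for $\rho=2$ with
extensional equality in place of $\sim$. Then some functional decides
$\exists f\,(Ff=0)$ for all $F^2$. In particular, full second order
comprehension holds.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), let $\theta_0,\theta_1$ be arithmetical, and suppose that no $n$
satisfies both $\exists f\,\theta_0(n,f)$ and $\exists f\,\theta_1(n,f)$. Let
$C_n$ be the set of numbers whose $n$-th binary digit is $1$. Let $X_{n,f}$ be
$C_n$ if $\theta_1(n,f)$, its complement if $\theta_0(n,f)$, and $\Nat$
otherwise. A finite subfamily prescribes finitely many digits consistently, so
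its intersection is infinite. If $\U$ contains the family, then
$\{n\mid C_n\in\U\}$ separates the two $\Sigma^1_1$ predicates. Such separation
implies $\ATR$ \cite[Theorem V.5.1]{Si}.

For (2), let each type $2$ object code either a \emph{point} $x$ of type
$1\to1$, or a \emph{test} $(k,E)$, where $k$ has type $1$ and $E$ is a set of
type $1$ objects. They conflict if $xk$ is a nonzero member of $E$. Let $P$ say
that a sequence contains no conflict, and take $M$ for this $P$. An object is
then in $M$ if and only if it conflicts with no member of $M$.

Let $V_k$ be the set of those $v$ for which $M$ contains the point with value
$v$ at $k$ and value zero elsewhere. A point $x$ is in $M$ if and only if
$xk\in V_k$ for all $k$. A test $(k,E)$ is in $M$ if and only if $E$ contains
no nonzero member of $V_k$.

If some $V_k$ contains all type $1$ objects, then the tests at $k$ decide
whether a set has a nonzero member, which suffices. Otherwise $\QFAC^{1,1}$
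gives a functional $v$ with $vk\notin V_k$ for all $k$. Given $F$, let $xk$ be
$vk$ if $Fk=0$, and zero otherwise. Then $x\in M$ if and only if $F$ has no
zero.
\end{proof}

We have not determined the exact strength of the hypothesis in
Proposition~\ref{pro:app}(1).

\end{document}
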